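\documentclass[11pt,a4paper,oneside]{article}
\usepackage[top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear, round]{natbib}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{sectsty}
\allsectionsfont{\centering\normalfont\scshape}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\View}{\mathrm{View}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\eps}{\varepsilon}

\title{Best possible information-theoretic computation\\ against active adversaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Most functions cannot be computed with unconditional security once half of the parties are corrupted. Halevi, Ishai, Kushilevitz and Rabin proposed the next best guarantee: a corrupted minority faces the usual security, while a corrupted majority learns only the residual function obtained by fixing the honest inputs. They achieved it for particular functions and left the general case open. We prove that it can be achieved for every function on a finite domain, even when the corrupted parties deviate arbitrarily from the protocol. No computational assumption or trusted setup is used. First, we construct a protocol with an auxiliary mediator, which is secure against any coalition if the mediator is honest and leaks only the residual function otherwise. Second, we remove the mediator, retaining correctness against every coalition. A minority can force an abort, but only before learning anything. The statistical error is arbitrarily small and, for a fixed function, the communication is polynomial in its inverse.
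\end{abstract}

\section{Introduction}

Auctions, elections and joint analyses of confidential records all require several parties to evaluate a function of data that none of them wishes to disclose. If most parties are honest, any function can be evaluated with information-theoretic security \citep{BGW88,CCD88,RB89}. Beyond that threshold, even the conjunction of the input bits is out of reach \citep{CK91}. Worse, in the classical protocols a corrupted majority simply reconstructs all the inputs.

\citet{HIKR18} asked how much of this failure is necessary. They argued that a coalition whose complement is a minority cannot be prevented from learning the \emph{residual function}, that is, the value of the function at the honest inputs for every choice of its own inputs. They called a protocol \emph{best possible} if it has standard security against minorities and leaks nothing more than this to majorities. They constructed such protocols for several classes of functions, extended some of them to active adversaries, and left open whether all functions admit one, even when the adversary is passive.

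Related results either treat specific tasks or rely on further assumptions. \citet{BT07} handle six tasks, such as veto and voting, without an honest majority. Residual security for all functions is available from a trusted dealer \citep{BGIKMP14}, or from obfuscation, through robust additive randomized encodings \citep{HIKR23,BF24}. \citet{BEGI25} construct statistically secure additive encodings for all functions; their guarantee concerns an evaluator who does not collude with the parties. The protocols of \citet{Chaum89} and \citet{AHPV23} do resist a corrupted majority, provided that it is computationally bounded.

In this work we answer the question for arbitrary functions and for active, computationally unbounded adversaries (Theorem~\ref{thm:main}). The core of the solution is a protocol with a mediator (Theorem~\ref{thm:mediated}), built by induction on the number of parties. At each level the parties first compute on random inputs, and only afterwards mark the runs in which the random inputs coincide with the actual ones. Against active adversaries, privacy for $n$ parties rests on the integrity of the output for $n-1$ parties. We restore integrity at every level by a test that inspects nothing but random inputs and the corresponding outputs.

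Several tools are borrowed: summation with pairwise pads \citep{Chaum88}, the computation of a conjunction by adding zeros and random group elements \citep[used, e.g., by][]{BT07,HIKR18}, preprocessing on random data \citep{Beaver91}, cut and choose \citep[e.g.,][]{LP07}, and one-time authentication \citep{WC81,RB89}. The only results used without proof are the classical ones on honest majorities recalled in Section~\ref{app:main}.

\section{Secure computation with a mediator}

\subsection{Background and notation for protocols}\label{sec:notation}

Let $X_1,\ldots,X_n$ and $Y$ be finite nonempty sets, let $X=X_1\times\cdots\times X_n$, and let $f\colon X\to Y$. Party $P_i$ holds the input $x_i\in X_i$. For $S\subseteq\{1,\ldots,n\}$ we write $X_S=\prod_{i\in S}X_i$ and $x_S=(x_i)_{i\in S}$; the set $X_\emptyset$ has one element. The symbol $\bot$ denotes an abort, and a function with $\bot$ among its arguments takes the value $\bot$.

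The network is synchronous, and every two participants share a private authenticated channel. Protocols have a fixed number of rounds and finite message sets. A missing or malformed message is replaced by a default one.

The adversary controls a set $T$ of parties, chosen in advance, and $H$ denotes the set of the remaining, honest, parties. It is computationally unbounded and \emph{active}: it may send any messages. In each round it may wait for the messages addressed to it before sending its own. Its \emph{view} consists of its coins and of all the messages it receives. We write $U\approx_\eps U'$ if the laws of $U$ and $U'$ are within total variation distance $\eps$.

The \emph{residual function} of $f$ at $x_H$ is
\[
 f_{x_H}\colon X_T\to Y,\qquad f_{x_H}(x_T)=f(x_H,x_T).
\]
We write $x_H\sim x_H'$ if $f_{x_H}=f_{x'_H}$, and we denote by $[x_H]$ the class of $x_H$ under this relation.

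A \emph{mediated protocol} for $f$ has one more participant, the mediator $M$. The mediator has no input, and is the only one to produce an output $\Out\in Y\cup\{\bot\}$. We consider three properties.
\begin{itemize}
\item[(C)] The protocol is \emph{$\eps$-correct} if $\pr\{\Out\neq f(x)\}\le\eps$ for every $x$ when all participants are honest.
\item[(P)] It is \emph{$\eps$-private} if, for every $T$ and every adversary controlling $T$ and $M$, the views under any two inputs $x_H\sim x'_H$ are within distance $\eps$.
\item[(S)] It is \emph{$\eps$-sound} if, for every $T$ and every adversary controlling $T$ but not $M$, there is a random pair $(V,w)$ with $w\in X_T\cup\{\bot\}$, whose law does not depend on $x_H$, such that
\[
 (\View,\Out)\approx_\eps\big(V,f(x_H,w)\big)\qquad\text{for every }x_H .
\]
\end{itemize}
A protocol with all three properties is \emph{$\eps$-secure}. In (P) and (S) the set $T$ is arbitrary, and may be empty or contain all the parties.

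\subsection{Mediated protocols for arbitrary functions}

A \emph{preparation} is an interaction among $P_1,\ldots,P_n$ in which neither the mediator nor the inputs are involved. Our first result shows that a preparation, followed by three rounds with the mediator, suffices for any function.

\begin{theorem}\label{thm:mediated}
For every $n\ge1$, every $f\colon X\to Y$ and every $\eps\in(0,1)$, there is an $\eps$-secure mediated protocol for $f$ of the following form. After a preparation, each $P_i$ sends a message $a_i$ to $M$. Then $M$ sends to all parties a random value $K$, drawn independently of these messages, and each $P_i$ replies with a message $b_i$. The output is a function of $K$ and $(a_i,b_i)_{i\le n}$. For fixed $n$, the communication is polynomial in $|X|$, $\log|Y|$ and $1/\eps$.
\end{theorem}

The proof is given in the Appendix, and combines the two constructions of Section~\ref{sec:constructions}. If the mediator is honest, a coalition of any size learns nothing, and all it can do is to choose its own inputs or to abort, independently of the honest inputs. If the mediator is corrupted, the honest parties are still protected up to their residual function.

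\section{Computing on random inputs}\label{sec:constructions}

\subsection{Masked sums and marks}

Let $\Gamma$ be a finite abelian group. To set up a \emph{masked sum}, $P_i$ sends a uniform pad $r_{ij}\in\Gamma$ to $P_j$ for all $i<j$. Later, $P_i$ \emph{contributes} a value $u_i\in\Gamma$ by sending to the mediator
\begin{equation}\label{eq:mask}
 m_i=u_i+\sum_{j>i}r_{ij}-\sum_{j<i}r_{ji},
\end{equation}
and the mediator adds up the messages. Each masked sum has its own pads. Whatever the adversary does, it learns no more than $\sum_{i\in H}u_i$; see Lemma~\ref{lem:sum}.

Suppose now that the parties have run a private protocol on uniform inputs $z_i$, so that the adversary knows at most the class $[z_H]$. Let $P_i$ contribute $0$ if $z_i=x_i$, and a uniform element otherwise. The honest sum then reveals at most the \emph{mark} $1\{z_H=x_H\}$, and
\begin{equation}\label{eq:mark}
 \pr\big(z_H=x_H \,\big|\, [z_H]\big)=\frac{1\{[z_H]=[x_H]\}}{|[x_H]|}.
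\end{equation}
The right-hand side depends on $x_H$ only through its class. Thus the mediator can be told which runs were performed on the actual inputs at no cost in privacy. This holds for every set $H$ at once, so the parties need not know who is honest.

\subsection{Adding one party}\label{sec:add}

We call a mediated protocol \emph{one-way} if it consists of a preparation followed by a single message from each party to $M$, and the output is a function of these messages. Let $n\ge2$, and define the function of $n-1$ arguments
\[
 F\colon X_2\times\cdots\times X_n\to Y^{X_1},\qquad F(z_2,\ldots,z_n)=f(\,\cdot\,,z_2,\ldots,z_n).
\]
Identify $Y$ with the cyclic group of order $|Y|$, and put $\Gamma=\Z_q\times Y$. Given a mediated protocol for $F$ and integers $L,q\ge2$, consider the following protocol for $f$.
\begin{enumerate}
\item[A1.] The parties set up $L$ masked sums in $\Gamma$.
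\item[A2.] For $\ell=1,\ldots,L$ in succession, each $P_j$ with $j\ge2$ draws a uniform $z_j^\ell\in X_j$. These parties run the protocol for $F$ on the values drawn, with $P_1$ acting as the mediator. Let $\varphi^\ell\in Y^{X_1}\cup\{\bot\}$ be the output of $P_1$.
\item[A3.] To the $\ell$-th sum, $P_1$ contributes $(0,\varphi^\ell(x_1))$ if $\varphi^\ell\ne\bot$, and each $P_j$ with $j\geq 2$ contributes $(0,0)$ if $z_j^\ell=x_j$. In all other cases a party contributes a fresh uniform element of $\Gamma$.
\item[A4.] $M$ finds the first sum of the form $(0,y)$ and outputs $y$. If there is none, it outputs $\bot$.
\end{enumerate}

\begin{proposition}\label{prop:add}
If the protocol for $F$ is $\gamma$-secure, then A1--A4 is a one-way protocol for $f$ that is $2L\gamma$-private and $\{L\gamma+L/q+(1-1/|X|)^L\}$-correct.
\end{proposition}

The proof, in Section~\ref{app:add}, uses the privacy of the inner protocol when $P_1$ is corrupted, and its soundness when $P_1$ is honest. The resulting protocol is not sound. Indeed, a corrupted $P_1$ sees $\varphi^\ell$ before contributing, and can make $M$ output any function of it. Hence Proposition~\ref{prop:add} cannot be iterated as it stands.

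\subsection{Enforcing soundness via cut and choose}\label{sec:cut}

Let $\Pi$ be a one-way protocol for $f$, let $N,q\ge2$ be integers, and let $0<\delta\le1/2$. The next protocol runs $\Pi$ on random inputs, tests most of the runs, and marks the others.
\begin{enumerate}
\item[B1.] The parties set up $N$ masked sums in $\Z_q$. They then perform $N$ independent preparations of $\Pi$ in succession.
\item[B2.] For $s=1,\ldots,N$, party $P_i$ draws a uniform $z_i^s\in X_i$ and computes its message in the $s$-th run of $\Pi$ on input $z_i^s$. It sends the list $a_i$ of these messages to $M$, who computes the outputs $y^1,\ldots,y^N$ of the runs.
\item[B3.] $M$ sends to all parties a set $K\subseteq\{1,\ldots,N\}$, containing each index independently with probability $\delta$.
\item[B4.] $P_i$ reports $z_i^s$ to $M$ for all $s\notin K$. To the $s$-th sum it contributes $0$ if $s\in K$ and $z_i^s=x_i$, and a fresh uniform element otherwise. Together these messages form $b_i$.
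\item[B5.] The \emph{test is passed} if, for every $s\notin K$, the output $y^s$ equals the value of $f$ at the reported inputs. Let $\sigma$ be the least index in $K$ whose sum is $0$. If the test is passed and $\sigma$ exists, then $M$ outputs $y^\sigma$. Otherwise it outputs $\bot$.
\end{enumerate}

\begin{proposition}\label{prop:cut}
If $\Pi$ is $\gamma$-private and $\gamma$-correct, then B1--B5 is $2N\gamma$-private, $\{N\gamma+N/q+(1-\delta/|X|)^N\}$-correct, and $(2\delta+N/q)$-sound.
\end{proposition}

See Section~\ref{app:cut} for the proof. The test does not check that the parties followed $\Pi$. It only asks the corrupted parties to explain $y^s$ by some input of their own. Since $\Pi$ is one-way, they must do so without knowing $z_H^s$, and the best such explanation serves as their effective input in (S).

\section{Best possible security against active adversaries}\label{sec:main}

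We now dispense with the mediator. The participants are $P_1,\ldots,P_n$ only, and each of them produces an output in $Y\cup\{\bot\}$. In addition to the private channels they have a broadcast channel, as is standard for tolerating every active minority \citep{RB89}. Security is expressed through two ideal experiments, in each of which an unbounded \emph{simulator} replaces the adversary.

In the \emph{fair experiment}, the simulator chooses $w\in X_T\cup\{\bot\}$ without any information on $x_H$. All honest parties output $f(x_H,w)$. The simulator receives this value and produces a view.

In the \emph{residual experiment}, the simulator receives $f_{x_H}$. It produces a view, an input $w\in X_T\cup\{\bot\}$ and a set $G\subseteq H$. The parties in $G$ output $f(x_H,w)$, and the other honest parties output $\bot$.

An adversary is \emph{$\eps$-simulated} in an experiment if there is a single simulator such that, for every $x_H$, the joint law of the view and of the honest outputs is within distance $\eps$ of the one in the real execution.

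\begin{theorem}\label{thm:main}
For every $n\ge1$, every $f\colon X\to Y$ and every $\eps\in(0,1)$, there is a protocol with the following properties.
\begin{itemize}
\item[(i)] If all parties are honest, they all output $f(x)$ with probability at least $1-\eps$.
\item[(ii)] Every active adversary with $|T|<n/2$ is $\eps$-simulated in the fair experiment.
\item[(iii)] Every active adversary, controlling any set $T$, is $\eps$-simulated in the residual experiment.
\end{itemize}
For fixed $f$, the communication is polynomial in $1/\eps$.
\end{theorem}

The protocol and the proof are in Section~\ref{app:main}. The parties jointly emulate the mediator of Theorem~\ref{thm:mediated} by an honest-majority protocol. Against a minority, the emulated mediator is honest and (S) applies. A majority can at worst take the mediator over, and then (P) applies.

Part (iii) also protects the output: two honest parties do not accept different values, and none accepts a value that is incompatible with the honest inputs. To achieve this, each party adds to its input a secret tag for every possible output. The residual function contains only the tags of the outputs that the coalition could legitimately produce, so the remaining ones cannot be forged.

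In (iii), a majority may choose which honest parties abort. If unanimity is preferred, the parties can broadcast whether they accept, and abort unless all do. The proof of (iii) then gives $G\in\{\emptyset,H\}$, while in (ii) the simulator gains the option to abort after seeing the output.

\section{Discussion}

Theorem~\ref{thm:main} shows that the complete loss of security under a corrupted majority is not inherent to any function, even if the corrupted parties misbehave. We stress what it does not provide.

First, output delivery is not guaranteed, since a minority can force a fair abort. \citet{IKKLP11} show that guaranteed delivery for minorities is in general incompatible with standard security against majorities. We do not know whether it is compatible with residual security.

Second, Theorem~\ref{thm:main} is a feasibility result. The protocol enumerates the domain of $f$, and its error decreases only as a power of the communication, because the output is taken from a single untested run. Whether communication polylogarithmic in $1/\eps$ suffices for every fixed function remains open.

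\section*{Appendix}
\section*{Proof of Theorem \ref{thm:mediated}}

We use induction on $n$, proving the statement for all $f$ and $\eps$ simultaneously.

We first claim that, for every $\gamma\in(0,1)$, the function $f$ has a one-way protocol that is $\gamma$-private and $\gamma$-correct. If $n=1$, party $P_1$ sends $f(x_1)$ to $M$, and both errors vanish. If $n\ge2$, set
\[
 L=\lceil|X|\log(3/\gamma)\rceil,\qquad q=\lceil3L/\gamma\rceil .
\]
By the induction hypothesis, $F$ has a $\gamma/(3L)$-secure protocol. Proposition~\ref{prop:add} then gives a privacy error of at most $2\gamma/3$. Each of the three terms in the correctness error is at most $\gamma/3$, and the claim follows.

Now let $\delta$ be the power of two with $\eps/8<\delta\le\eps/4$, and set
\[
 N=\lceil(|X|/\delta)\log(3/\eps)\rceil,\qquad q=\lceil3N/\eps\rceil,\qquad\gamma=\eps/(3N).
\]
Apply Proposition~\ref{prop:cut} to the protocol of the claim. The errors in (P), (C) and (S) are at most $2\eps/3$, $\eps$ and $\eps/2+\eps/3$, respectively. Moreover, B1--B5 has the form required in the statement.

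It remains to bound the communication. The protocol calls the one for $F$ exactly $NL$ times, with error $\gamma/(3L)$. Both $NL$ and $3L/\gamma$ are bounded by polynomials in $|X|$ and $1/\eps$. The domain of $F$ is no larger than $X$, and its values are described by $|X_1|$ elements of $Y$. All other messages have polynomial total length. For fixed $n$, the bound follows by induction. \qed

\clearpage
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}\renewcommand{\theHsection}{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}\renewcommand{\theHequation}{S\arabic{equation}}
\setcounter{theorem}{0}\renewcommand{\thetheorem}{S\arabic{theorem}}\renewcommand{\theHtheorem}{S\arabic{theorem}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\begin{center}
\LARGE Supplementary Material
\end{center}

\section{Auxiliary results}

Properties (P) and (S) for randomized adversaries follow from the deterministic case by averaging over the coins. Until Section~\ref{app:main}, the adversary is therefore deterministic. When several runs of a protocol take place in succession, we apply (P) or (S) to one run conditionally on the adversary's previous view, which we regard as part of its strategy.

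The first lemma describes what a masked sum reveals.

\begin{lemma}\label{lem:sum}
Consider a masked sum whose pads are used nowhere else, and let $u_H=\sum_{i\in H}u_i$.
\begin{itemize}
\item[(i)] If $M$ is corrupted, the messages $(m_i)_{i\in H}$ can be sampled, with the correct joint law, from $u_H$ and the adversary's previous view.
\item[(ii)] If $M$ is honest, it obtains $u_H+e$, where $e$ is a function of the adversary's view. If all parties are honest, then $e=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Adding \eqref{eq:mask} over $i\in H$ cancels the pads exchanged within $H$. Hence $\sum_{i\in H}m_i=u_H+c$, where $c$ is a signed sum of pads sent to or by corrupted parties. This gives (ii), with $e=c+\sum_{j\in T}m_j$.

For (i), assume that $H\neq\emptyset$. The pads within $H$ are uniform and independent of all the other variables of the execution that precede the messages $m_i$. Their contribution to $(m_i)_{i\in H}$ is a homomorphism onto the subgroup of tuples with zero sum; the pads sent by the first party of $H$ already generate this subgroup. Therefore, given the other variables, $(m_i)_{i\in H}$ is uniform among the tuples with sum $u_H+c$.
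\end{proof}

The second lemma is the version of \eqref{eq:mark} that we need for repeated runs.

\begin{lemma}\label{lem:mark}
Run a $\gamma$-private protocol $N$ times in succession, against an adversary controlling $T$ and the mediator, on independent uniform inputs $z_H^1,\ldots,z_H^N$. Let $V$ be the view. Then the law of $(V,z_H^1,\ldots,z_H^N)$ is within distance $N\gamma$ of a law with the following property: given $V$ and the classes $[z_H^1],\ldots,[z_H^N]$, the $z_H^s$ are independent and uniform on their classes. Under this law, for any $x_H$, the marks $1\{z_H^s=x_H\}$ are conditionally independent, with the probabilities in \eqref{eq:mark}.
\end{lemma}
\begin{proof}
Fix a representative of each class. For $s=1,\ldots,N$ in turn, let the honest parties use the representative of $[z_H^s]$ in run $s$, instead of $z_H^s$. Given all the inputs and the earlier view, (P) shows that the view of run $s$ changes by at most $\gamma$. The later runs are the same random function of the view and of the inputs in both cases. After all $N$ replacements, the view depends on the inputs only through their classes, which is the stated property.
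\end{proof}

\section{Proof of Proposition \ref{prop:add}}\label{app:add}

Steps A1 and A2 involve neither $M$ nor the inputs $x_i$, so the protocol is one-way.

\paragraph{Correctness.}
Let everybody be honest, and say that run $\ell$ \emph{matches} if $z_j^\ell=x_j$ for all $j\ge2$. With probability at least $1-L\gamma$, we have $\varphi^\ell=F(z_2^\ell,\ldots,z_n^\ell)$ for all $\ell$. If a run does not match, its sum is uniform, and its first coordinate vanishes with probability $1/q$. The probability that no run matches is at most $(1-1/|X|)^L$. Outside these three exceptional events, $M$ selects a matching run and outputs $F(x_2,\ldots,x_n)(x_1)=f(x)$.

\paragraph{Privacy.}
Let the adversary control $T$ and $M$, with $H\ne\emptyset$, and let $V$ be its view after A2. By Lemma~\ref{lem:sum}, its final view can be sampled from $V$ and the honest sums $u_H^1,\ldots,u_H^L$. We show that the law of $(V,u_H^1,\ldots,u_H^L)$ is within distance $L\gamma$ of a law that depends on $x_H$ only through $f_{x_H}$. The triangle inequality then gives the bound $2L\gamma$.

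\emph{Case 1: $P_1$ is corrupted.} The adversary controls the mediator of the inner protocol. Since $H\subseteq\{2,\ldots,n\}$, two elements of $X_H$ have the same residual function for $F$ if and only if they have the same residual function for $f$. Now $u_H^\ell=0$ if $z_H^\ell=x_H$, and otherwise $u_H^\ell$ is a fresh uniform element. So the sums can be sampled from the marks, and the assertion follows from Lemma~\ref{lem:mark}.

\emph{Case 2: $P_1$ is honest.} Put $S=H\setminus\{1\}$. The inner protocol has an honest mediator, so (S) applies to each of its runs. We replace the runs one at a time as follows. Given the adversary's earlier view, draw the pair $(V^\ell,w^\ell)$ provided by (S), independently of $z_S^\ell$. Append $V^\ell$ to the view, and set $\varphi^\ell=F(z_S^\ell,w^\ell)$. Each replacement changes the joint law of the view, the random inputs and the outputs $\varphi^1,\ldots,\varphi^L$ by at most $\gamma$.

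In the modified experiment, $(V,w^1,\ldots,w^L)$ is independent of $(z_S^1,\ldots,z_S^L)$. Furthermore,
\[
 u_H^\ell=\big(0,f_{x_H}(w^\ell)\big)\qquad\text{if }z_S^\ell=x_S\text{ and }w^\ell\ne\bot,
\]
and otherwise $u_H^\ell$ is a fresh uniform element. The events $\{z_S^\ell=x_S\}$ are independent, with probability $1/|X_S|$ whatever $x_S$ is. Hence the law of $(V,u_H^1,\ldots,u_H^L)$ depends only on $f_{x_H}$. \qed

\section{Proof of Proposition \ref{prop:cut}}\label{app:cut}

\paragraph{Correctness.}
Let everybody be honest. With probability at least $1-N\gamma$, we have $y^s=f(z^s)$ for all $s$, and then the test is passed. With probability at least $1-N/q$, no index $s$ with $z^s\neq x$ has sum $0$. With probability $1-(1-\delta/|X|)^N$, some $s\in K$ has $z^s=x$. If all three events occur, the output is $f(x)$.

\paragraph{Privacy.}
Let the adversary control $T$ and $M$, with $H\neq\emptyset$, and let $V$ be its view after B2. The same view could be generated by an adversary that receives the messages of run $s$ immediately after the $s$-th preparation, and ignores them until B2. Thus Lemma~\ref{lem:mark} applies to $V$. At a cost of $N\gamma$ we may work under the law it provides.

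A corrupted mediator may send different sets $K_i$ to different parties. These sets are functions of $V$; put $K_H=\bigcap_{i\in H}K_i$. Condition on $V$ and on the classes $[z_H^s]$, so that the $z_H^s$ are independent and uniform on their classes. By Lemma~\ref{lem:sum}, it suffices to consider the reports and the honest sums in B4.
\begin{itemize}
\item If $s\notin K_H$, some coordinates of $z_H^s$ are reported. At least one honest party contributes a fresh uniform element, so the honest sum is uniform and independent of the reports. None of this involves $x_H$.
\item If $s\in K_H$, no coordinate of $z_H^s$ is reported. The honest sum is $0$ if $z_H^s=x_H$, and a fresh uniform element otherwise. By \eqref{eq:mark}, its law depends only on $[x_H]$.
\end{itemize}
Different indices are conditionally independent. Therefore the modified view has the same law under any two equivalent inputs, and the real views are within distance $2N\gamma$.

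\paragraph{Soundness.}
Let $M$ be honest, and let $V$ now be the adversary's view after B1. Afterwards the adversary receives only $K$, so its whole view is $(V,K)$. Its messages in B2 are functions of $V$. Its reports in B4, and the offsets $e^s$ of Lemma~\ref{lem:sum}(ii), are functions of $(V,K)$.

Let $R^s$ consist of $z_H^s$ and of all the coins used by the honest parties in the $s$-th run of $\Pi$. We claim that, given $V$, the variables $R^1,\ldots,R^N$ are independent and each $z_H^s$ is uniform. Indeed, fix a value $v$ of the view. It determines all the messages sent by the adversary in B1. Given these messages, what the honest parties send in the $s$-th preparation depends only on their coins for that preparation. So $\{V=v\}$ is the intersection of an event concerning the pads and, for each $s$, an event concerning those coins. None of these events involves the $z_H^s$, and the claim follows. Note also that $y^s$ is a function of $(V,R^s)$, and that $K$ is independent of $(V,R^1,\ldots,R^N)$.

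Define
\[
 \beta_s=\min_{w\in X_T}\pr\big\{y^s\ne f(z_H^s,w)\,\big|\,V\big\},
\]
and let $w^s$ be the first minimizer in a fixed ordering of $X_T$. Both are functions of $V$. Call run $s$ \emph{bad} if $y^s\ne f(z_H^s,w^s)$. Given $(V,K)$, a run $s\in K$ is bad with probability $\beta_s$. A run $t\notin K$ passes its test with probability at most $1-\beta_t$, whatever the adversary reports. All these events are conditionally independent. Averaging over $K$, we obtain
\begin{align}
 \pr(\text{the test is passed and some }s\in K\text{ is bad}\mid V)
 &\le E\Big[\sum_{s\in K}\beta_s\prod_{t\notin K}(1-\beta_t)\,\Big|\,V\Big]\notag\\
 &=\delta\sum_{s=1}^N\beta_s\prod_{t\ne s}\{1-(1-\delta)\beta_t\}
 \le\frac{\delta}{1-\delta}\le2\delta .\label{eq:cut}
\end{align}
For the second inequality, put $p_s=(1-\delta)\beta_s$. Then $\sum_s p_s\prod_{t\ne s}(1-p_t)\le1$, since this sum is the probability of exactly one success in independent trials with parameters $p_s$.

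Set $w=w^\sigma$ if the test is passed and $\sigma$ exists, and $w=\bot$ otherwise. We check that the law of $(V,K,w)$ does not depend on $x_H$. The law of $(V,K)$ does not. Given $(V,K)$, the outcome of the test is determined by $(R^t)_{t\notin K}$. The sums with index $s\in K$ are independent of these variables and of one another. The $s$-th sum equals $e^s$ if $z_H^s=x_H$, which has probability $1/|X_H|$, and is uniform otherwise. Thus the conditional law of the outcome of the test and of $\sigma$ is the same for all $x_H$, and so is that of $w$.

Finally, we compare $\Out$ with $f(x_H,w)$. If $w=\bot$, both equal $\bot$. If $w\neq\bot$, $z_H^\sigma=x_H$ and run $\sigma$ is not bad, then
\[
 \Out=y^\sigma=f(z_H^\sigma,w^\sigma)=f(x_H,w).
\]
The probability that some $s\in K$ with $z_H^s\ne x_H$ has sum $0$ is at most $N/q$. Together with \eqref{eq:cut}, this gives $\pr\{\Out\neq f(x_H,w)\}\le2\delta+N/q$, which proves (S). The argument includes the case $H=\emptyset$, where $|X_H|=1$. \qed

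\section{Proof of Theorem \ref{thm:main}: removing the mediator}\label{app:main}

\subsection{The protocol}

We use the following classical result \citep{RB89,CDDHR99}; its last assertion is the sequential composition theorem of \citet{Canetti00}.

\begin{theorem}\label{thm:rb}
Let $\Phi$ be a randomized Boolean circuit with one input and one output for each party, and let $\eta>0$. There is a protocol over private channels and broadcast, with communication polynomial in $n$, the size of $\Phi$ and $\log(1/\eta)$, that has the following property. Every active adversary with $|T|<n/2$ is $\eta$-simulated in the experiment where the simulator chooses the inputs of $T$, a trusted party evaluates $\Phi$, and every party receives its own output. When such protocols are called one after the other within a larger protocol, they may be replaced by the trusted evaluations, and the errors add up.
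\end{theorem}

Put $\gamma=\eta=\eps/4$, and let $q$ be the least power of two with $q\ge4n^2/\eps$. Each $P_i$ draws a uniformly random table $\kappa_i\colon Y\to\F_q$. Define
\[
 g\big((x_1,\kappa_1),\ldots,(x_n,\kappa_n)\big)=\big(y,\kappa_1(y),\ldots,\kappa_n(y)\big),\qquad y=f(x).
\]
Let $\Pi$ be the $\gamma$-secure protocol for $g$ given by Theorem~\ref{thm:mediated}, and encode its messages $a_i$ injectively as vectors in $\F_q^d$. The two randomized maps $\Phi_1$ and $\Phi_2$ below are evaluated by the protocol of Theorem~\ref{thm:rb}. A malformed output is replaced by a default value.
\begin{enumerate}
\item The parties perform the preparation of $\Pi$. Each $P_i$ computes $a_i$ from its input $(x_i,\kappa_i)$.
\item They evaluate $\Phi_1$ on $(a_1,\ldots,a_n)$. This map draws $K$ as the mediator would, together with independent uniform affine functions $\theta_{ij}\colon\F_q^d\to\F_q$ for $i,j\le n$. It gives $K$ to everybody, the function $\theta_{ij}$ to $P_j$, and the value $t_{ij}=\theta_{ij}(a_i)$ to $P_i$. Each $P_i$ computes $b_i$ from the value of $K$ that it received.
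\item They evaluate $\Phi_2$, to which $P_i$ supplies $a_i$, $b_i$ and its output from $\Phi_1$. The supplied data are \emph{valid} if more than $n/2$ parties supply the same $K$ and, for every $i$, the equality $t_{ij}=\theta_{ij}(a_i)$ holds for more than $n/2$ indices $j$. In this case $\Phi_2$ computes the mediator's output from $K$ and $(a_i,b_i)_{i\le n}$. If that output is $(y,\tau_1,\ldots,\tau_n)$, it gives $(y,\tau_i)$ to $P_i$. In all other cases it gives $\bot$ to everybody.
\item Each $P_i$ that received a pair $(y_i,\tau_i)$ broadcasts $y_i$; the others broadcast $\bot$. Party $P_i$ outputs $y_i$ if it received such a pair, $\tau_i=\kappa_i(y_i)$, and more than $n/2$ parties broadcast $y_i$. Otherwise it outputs $\bot$.
\end{enumerate}
For fixed $f$, the domain of $g$ has size $|X|q^{n|Y|}$, which is polynomial in $1/\eps$. The same is then true of the communication of $\Pi$ and of the circuit sizes of $\Phi_1$ and $\Phi_2$, as one sees from B3 and B5. This proves the last assertion of Theorem~\ref{thm:main}.

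\subsection{Honest majority: parts (i) and (ii)}

Assume that $|T|<n/2$. At a cost of $2\eta$, we replace Steps 2 and 3 by trusted evaluations. If everybody is honest, the data are valid, and (C) gives part (i) with error $2\eta+\gamma\le\eps$.

Let $\Acal$ be an adversary. In Step 2, besides $K$, it receives only the functions $\theta_{ij}$ with $j\in T$ and the values $t_{ij}$ with $i\in T$. These do not involve the messages $a_i$ of the honest parties. In Step 3, the honest parties form a majority. They therefore enforce the true $K$, and the condition on $t_{ij}$ holds for every $i\in H$.

Suppose that the data are valid, although some $i\in T$ supplies a message $a'_i$ different from the message $a_i$ used in Step 2. Then $P_i$ has supplied $\theta_{ij}(a_i')$ for some $j\in H$. The adversary knows only $\theta_{ij}(a_i)$, and given this value $\theta_{ij}(a'_i)$ is uniform. Hence this event, which we call a forgery, has probability at most $n^2/q$.

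We define an adversary $\Acal'$ against $\Pi$ that does not control the mediator. It follows $\Acal$ during the preparation, and sends to $M$ the messages $a_i$ that $\Acal$ supplies to $\Phi_1$. On receiving $K$, it draws all the $\theta_{ij}$ with $i\in T$ or $j\in T$, and hands to $\Acal$ its output from $\Phi_1$. It then sends to $M$ the messages $b_i$ that $\Acal$ supplies to $\Phi_2$. The view of $\Acal'$ determines the view of $\Acal$ up to that point, and also whether the data are valid. In the absence of a forgery, $\Phi_2$ distributes the output of $M$ if the data are valid, and $\bot$ otherwise.

Apply (S) to $\Acal'$. We obtain a pair $(V,w')$ whose law does not depend on $(x_H,\kappa_H)$, where $w'$ is either $\bot$ or an input $(w,\kappa'_T)$ for $g$. The simulator draws this pair, and proceeds as follows.
\begin{itemize}
\item If $w'=\bot$, or if $V$ shows that the data are invalid, it submits $\bot$. It gives $\bot$ to the corrupted parties, and simulates the honest broadcasts of $\bot$.
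\item Otherwise it submits $w$ and receives $y=f(x_H,w)$. It gives $(y,\kappa'_j(y))$ to each corrupted $P_j$, and simulates the honest broadcasts of $y$.
\end{itemize}
When the output of $M$ is $g((x_H,\kappa_H),w')$ and the data are valid, with $w'\neq\bot$, each honest party receives $y$ with its correct tag. A majority broadcasts $y$, so all honest parties output it, whatever $\Acal$ broadcasts. In the other case they all output $\bot$. This agrees with the fair experiment, and the total error is at most $2\eta+n^2/q+\gamma\le\eps$.

\subsection{Arbitrary coalitions: part (iii)}

Let $T$ be arbitrary. We may assume that $H\neq\emptyset$, since otherwise the simulator just runs the adversary. No security property of Theorem~\ref{thm:rb} is used here. We need only that, in Steps 2 and 3, the behaviour of an honest party is determined by its input to the call, its fresh coins and the messages it receives.

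Given $\Acal$, define an adversary $\Acal'$ against $\Pi$ that controls $T$ and the mediator. It follows $\Acal$ during the preparation. On receiving $(a_i)_{i\in H}$, it executes Step 2 internally, playing the honest parties against $\Acal$. It sends to each honest $P_i$ the value of $K$ that this party obtains in the internal execution. On receiving $(b_i)_{i\in H}$, it executes Step 3 and the broadcasts of Step 4 in the same way.

This reproduces the real execution exactly. Let $W(x_H,\kappa_H)$ denote the view of $\Acal'$. It determines the view of $\Acal$, the outputs of the honest parties from Step 3, and all the broadcasts. Hence the view of $\Acal$ and the final honest outputs are a function of $(W(x_H,\kappa_H),\kappa_H)$.

Let $Y_0\subseteq Y$ be the range of $f_{x_H}$. The residual function of $g$ at $(x_H,\kappa_H)$ is determined by $f_{x_H}$ and by the restrictions of the tables $\kappa_i$, $i\in H$, to $Y_0$. Let $\bar x_H$ be a fixed representative of $[x_H]$, and let $\kappa_H^0$ be obtained from $\kappa_H$ by setting all entries outside $Y_0$ to zero. Applying (P) for each value of $\kappa_H$ gives
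\begin{equation}\label{eq:twosteps}
 \big(W(x_H,\kappa_H),\kappa_H\big)\approx_\gamma\big(W(\bar x_H,\kappa_H),\kappa_H\big)\approx_\gamma\big(W(\bar x_H,\kappa_H^0),\kappa_H\big).
\end{equation}
In the last pair, the entries $\kappa_i(y)$ with $i\in H$ and $y\notin Y_0$ are uniform and independent of the view. There, the probability that some honest $P_i$ receives $(y_i,\tau_i)$ with $y_i\notin Y_0$ and $\tau_i=\kappa_i(y_i)$ is at most $n/q$. Consequently, in an execution on $\bar x_H$, some honest party outputs an element of $Y\setminus Y_0$ with probability at most $\gamma+n/q$.

The simulator receives $f_{x_H}$, and computes $\bar x_H$ and $Y_0$ from it. It runs the whole protocol internally against $\Acal$, with honest inputs $\bar x_H$ and fresh tables, and returns the resulting view. Let $G$ be the set of honest parties whose output is not $\bot$. They all output the same value $y$, because at most one value is broadcast by more than $n/2$ parties. If $G\ne\emptyset$ and $y\in Y_0$, the simulator submits $G$ and some $w$ with $f_{x_H}(w)=y$. Otherwise it submits $w=\bot$.

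The outputs in the residual experiment coincide with those of the internal execution, except with probability $\gamma+n/q$. By the first relation in \eqref{eq:twosteps}, the internal execution is within distance $\gamma$ of the real one. The total error is at most $2\gamma+n/q\le\eps$, which proves (iii).

For the unanimous variant of Section~\ref{sec:main}, observe that the additional broadcasts of the honest parties are also functions of $(W,\kappa_H)$. The same simulator therefore applies, with $G\in\{\emptyset,H\}$. \qed

\end{document}
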